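\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\bi{\mathbf{i}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim~#1.} \emph{#2}\par\smallskip\noindent}

\begin{document}
\title{The minimum degree threshold for perfect packings in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn and Osthus found the minimum degree $(1-1/\chi^*(H))n+O(1)$ which forces a perfect $H$-packing. For every graph $H$ containing a cycle, we transfer their theorem to the random graph $G(n,p)$ for all $p\ge Cn^{-1/m_2(H)}$. With high probability, every spanning subgraph of minimum degree at least $(1-1/\chi^*(H)+\gamma)pn$ in which each vertex keeps a positive proportion of its copies of $H$ has a perfect $H$-packing. Without the condition on copies, some vertices may have to stay uncovered. We determine their number up to a constant factor for a large class of graphs $H$. For $H=K_r$ with $r\ge4$ it is
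$$\max\big\{p^{-2},\ n^{3-r}p^{1-\binom r2}\big\}.$$
This gives a sparse random Hajnal--Szemer\'edi theorem in which the minimum degree, the edge probability and the leftover are all essentially best possible.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A set of vertex-disjoint copies of a graph $H$ in a graph $G$ is an \emph{$H$-packing}, and it is \emph{perfect} if no vertex of $G$ is left uncovered. Hajnal and Szemer\'edi~\cite{HSz} proved that minimum degree $(1-1/r)n$ forces a perfect $K_r$-packing whenever $r$ divides $n=|G|$. For general $H$ one needs the \emph{critical chromatic number} $\chi_{cr}(H):=(\chi(H)-1)|H|/(|H|-b)$, where $b$ is the least possible size of a colour class in a $\chi(H)$-colouring of $H$.

\begin{thm}[Koml\'os~\cite{Kom}]\label{Kom}
For all $H$ and $\eps>0$, every graph of sufficiently large order $n$ with minimum degree at least $(1-1/\chi_{cr}(H))n$ has an $H$-packing which misses at most $\eps n$ vertices.
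\end{thm}

K\"uhn and Osthus defined a parameter $\chi^*(H)$ which equals $\chi_{cr}(H)$ or $\chi(H)$, according to certain divisibility properties of $H$. They showed that the following bound is best possible up to the value of $C$.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{KO}
For each $H$ there is a $C$ such that if $|H|$ divides $n=|G|$ and $\delta(G)\ge(1-1/\chi^*(H))n+C$, then $G$ has a perfect $H$-packing.
\end{thm}

Many extremal theorems remain true when the complete graph is replaced by a sparse random graph. For subgraphs $H$ of bounded order this is now well understood~\cite{CG,Sch,BMS,ST}. The relevant edge probability is $n^{-1/m_2(H)}$, where
$$m_2(H):=\max\Big\{\frac{e(J)-1}{|J|-2}: J\subseteq H,\ |J|\ge3\Big\}.$$
Well below this probability one can destroy all copies of $H$ by deleting a small proportion of the edges at each vertex. For spanning subgraphs, where the question is one of \emph{local resilience}~\cite{SV}, much less is known.

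Conlon, Gowers, Samotij and Schacht~\cite{CGSS} transferred Theorem~\ref{Kom} to $G(n,p)$ for $p\ge Cn^{-1/m_2(H)}$, with $\eps n$ uncovered vertices. Nenadov and \v Skori\'c~\cite{NS} reduced this leftover to $O(p^{-m_2(H)})$ in the sparse range. Huang, Lee and Sudakov~\cite{HLS} observed that a leftover of order $p^{-2}$ is unavoidable for triangles, and Balogh, Lee and Samotij~\cite{BLS} proved a matching upper bound. For $K_r$, the bound $O(p^{-2})$ follows from the sparse bandwidth theorem~\cite{ABET} if $p\ge C(\log n/n)^{1/(r-1)}$. For large $r$ this exponent is only about half of $1/m_2(K_r)=2/(r+1)$. Truji\'c~\cite{Tr} dealt with cycles. See~\cite{ABKN} for recent work on general graphs of bounded degree and~\cite{FK} for hypergraph matchings.

\subsection{Main results}
Our first result transfers Theorem~\ref{KO} in the whole range $p\ge Cn^{-1/m_2(H)}$. In view of~\cite{HLS}, we have to exclude vertices which lie in too few copies of $H$. (A condition of this kind was used in~\cite{FSST} for squares of Hamilton cycles.) We write \emph{a.a.s.}\ for `with probability tending to~$1$'.

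\begin{thm}\label{main}
Let $H$ be a graph containing a cycle and let $\gamma,c>0$. There is a constant $C$ such that if $p\ge Cn^{-1/m_2(H)}$ and $|H|$ divides $n$, then a.a.s.\ every spanning subgraph $G$ of $G(n,p)$ with the following two properties has a perfect $H$-packing:
\begin{itemize}
\item[(i)] $\delta(G)\ge(1-1/\chi^*(H)+\gamma)pn$;
\item[(ii)] every vertex of $G$ lies in at least $cn^{|H|-1}p^{e(H)}$ copies of $H$.
\end{itemize}
\end{thm}

Intersecting $G(n,p)$ with the extremal graphs of~\cite{KO} shows that $1-1/\chi^*(H)$ cannot be lowered.

Our second result says what happens without~(ii). For a graph $J$ put $\Psi(J):=n^{|J|-1}p^{e(J)}$. For $x\in V(H)$ let $\ell_x$ be the maximum of $n^2p/\Psi(J)$ over all $J\subseteq H$ which contain $x$ and at least one edge not incident with $x$. Put
$$\ell_H:=\max\Big\{p^{-2},\ \min_{x\in V(H)}\ell_x\Big\}.$$

\begin{thm}\label{left}
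Let $H$ be a graph containing a cycle and let $\gamma>0$. There are constants $C,C'$ such that if
\begin{equation}\label{prange}
p\ge C\max\big\{n^{-1/m_2(H)},(\log n/n)^{1/2}\big\},
\end{equation}
then a.a.s.\ every spanning subgraph $G$ of $G(n,p)$ with $\delta(G)\ge(1-1/\chi_{cr}(H)+\gamma)pn$ has an $H$-packing which misses at most $C'\ell_H$ vertices.
\end{thm}

The second term in~(\ref{prange}) is redundant if $m_2(H)>2$. By Proposition~\ref{lower} below, $\ell_H$ is the correct order of magnitude whenever every vertex of $H$ lies in a triangle. For $H=K_r$ we have $\ell_H=\max_{3\le j\le r}n^{3-j}p^{1-\binom j2}$. The logarithm of the $j$th term is convex in $j$, so we obtain the following.

\begin{cor}
Let $r\ge4$ and $0<\gamma<1/r$, and put $\ell:=\max\{p^{-2},n^{3-r}p^{1-\binom r2}\}$. There are $c,C,C'>0$ such that the following holds a.a.s.\ if $p\ge Cn^{-2/(r+1)}$. Every spanning subgraph of $G(n,p)$ of minimum degree at least $(1-1/r+\gamma)pn$ has a $K_r$-packing which misses at most $C'\ell$ vertices. In some such subgraph, every $K_r$-packing misses at least $\lfloor c\ell\rfloor$ vertices.
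\end{cor}

So the behaviour of the leftover changes at $p=n^{-2/(r+2)}$.

Both theorems follow from a result which does not mention minimum degrees (Theorem~\ref{match}). It says that in a positive proportion of the copies of $H$ in $G(n,p)$, the only obstacles to a perfect packing are those known from the dense setting~\cite{KM,Han,Lang}: covering, space and divisibility.

\subsection{Open problems}
If some vertex of $H$ lies in no triangle, then Theorem~\ref{left} need not be sharp, as the case of cycles shows~\cite{Tr}. Our proof bounds the leftover by a constant plus the number of vertices one must delete to achieve~(ii), but we have not determined this number for such~$H$. It would also be very interesting to treat connected spanning graphs of bounded degree at comparable densities. Our argument relies on the copies of $H$ being interchangeable.

\subsection{Organization of the paper}
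Section~\ref{sec:not} contains notation and the lower bound construction, and Section~\ref{sec:tools} collects our tools. In Section~\ref{sec:over} we state Theorem~\ref{match} and outline its proof, which occupies Sections~\ref{sec:Z}--\ref{sec:match}. In Section~\ref{sec:cover} we bound the number of vertices which lie in few copies of $H$. Theorems~\ref{main} and~\ref{left} are deduced in Section~\ref{sec:end}.

\section{Notation and extremal examples}\label{sec:not}
Throughout, $\Gamma:=G(n,p)$ has vertex set $[n]$, the graph $H$ has vertex set $[h]$, and $\mu:=\Psi(H)$. We assume that $n$ is large and ignore rounding where it is irrelevant.

A \emph{tuple} is a sequence of $h$ distinct vertices, which we often treat as a set. A \emph{hypergraph} is a set of tuples, and a \emph{matching} is a set of disjoint tuples. The \emph{degree} of a vertex and the \emph{codegree} of a pair of vertices count the tuples containing it. For weighted tuples we add up the weights instead. Let $\cH(G)$ be the hypergraph of all embeddings of $H$ into $G$.

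If $p\ge Cn^{-1/m_2(H)}$ with $C\ge1$, then every $J\subseteq H$ with $|J|\ge2$ satisfies
\begin{equation}\label{psi}
\Psi(J)\ge np,\qquad\text{and}\qquad\Psi(J)\ge Cnp\ \text{ if }e(J)\ge2.
\end{equation}
In particular, (\ref{prange}) implies $\ell_x,\ell_H\le n/C$. If $H$ contains a cycle, then $m_2(H)>1$ and so $np\ge n^{\Omega(1)}$.

In this range, Chernoff's inequality shows that a.a.s.\ all degrees in $\Gamma$ are $(1+o(1))pn$ and that, for all $X,Y\subseteq[n]$,
\begin{equation}\label{unif}
e_\Gamma(X,Y)\le p|X||Y|+o(pn^2),\qquad e_\Gamma(X)\le p|X|^2+3|X|\log n.
\end{equation}
Under~(\ref{prange}), a.a.s.\ any two vertices have at most $2p^2n$ common neighbours.

We use two further inequalities. Let $(A_i)$ be a family of non-empty edge sets of the same bounded size, with repetitions allowed, and let $Y$ count those contained in $\Gamma$. \emph{Janson's inequality} \cite[Thm~2.14]{JLR} states that
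$$\pr(Y\le\ex Y-t)\le\exp(-t^2/2\bar\Delta),\qquad\text{where }\ \bar\Delta:=\sum_{(i,j):A_i\cap A_j\ne\emptyset}p^{|A_i\cup A_j|}.$$
For an edge set $T$ put $\ex_T:=\sum_{i:A_i\supseteq T}p^{|A_i\setminus T|}$. The \emph{Kim--Vu inequality}~\cite{KV} implies that if $\ex Y\le M$ and $\ex_T\le n^{-\Omega(1)}M$ for all $T\ne\emptyset$, then $Y\le(1+o(1))M$ with probability $1-n^{-\omega(1)}$.

The first construction in the next proof follows~\cite{HLS}. Constructions of the second kind were considered in~\cite{NS}.

\begin{prop}\label{lower}
Suppose that every vertex of $H$ lies in a triangle, and let $\gamma>0$. There are $c,C>0$ such that if~$(\ref{prange})$ holds, then a.a.s.\ $\Gamma$ has a spanning subgraph of minimum degree at least $(1-\gamma)pn$ in which $\lfloor c\ell_H\rfloor$ vertices lie in no copy of $H$.
\end{prop}
\begin{proof}
Here $\ell_x\ge p^{-2}$ for all $x$. Let $X$ consist of the first $\lfloor c\ell_H\rfloor$ vertices.

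Suppose that $p\ge n^{-1/h^2}$. Then $\ell_H=p^{-2}$, and we may assume that $p\le\sqrt c$. Let $Y$ be the set of vertices outside $X$ with more than $1+\sqrt c/p$ neighbours in $X$. Delete all edges inside $X$, all edges between $X$ and $Y$, and for each $v\in X$ all edges inside $N_\Gamma(v)\setminus(X\cup Y)$. Now no vertex of $X$ lies in a triangle. A.a.s.\ each vertex outside $X\cup Y$ has lost at most $(1+\sqrt c/p)2p^2n\le4\sqrt c\,pn$ edges. Each vertex in $Y$ has lost at most $|X|=o(pn)$. The neighbours of $v\in X$ outside $X$ lie in $Y$ independently, each with probability at most $\sqrt c$ by Markov's inequality. So a.a.s.\ each $v\in X$ has lost at most $2\sqrt c\,pn$ edges.

Now suppose that $p<n^{-1/h^2}$. For each $x\in V(H)$ choose a graph $J$ attaining $\ell_x$ and an edge $y_1y_2$ of $J-x$. Delete the image of $y_1y_2$ under each embedding of $J$ which sends $x$ to one of the first $\lfloor c\ell_x\rfloor$ vertices. Then no vertex of $X$ lies in a copy of $H$. The expected number of such embeddings which send $y_i$ to a given vertex is at most $M:=(c\ell_x/n)\Psi(J)=cpn$. Given $T\neq\emptyset$, let $I\subseteq J$ consist of $y_i$ and a possible preimage of $T$. By~(\ref{psi}), the contribution of $I$ to $\ex_T$ is $O(M/\Psi(I))=O(M/np)$ if $x\notin I$, and $O(\Psi(J)/\Psi(I))=O(Mp)$ if $x\in I$. So by the Kim--Vu inequality, a.a.s.\ each vertex loses at most $4hcpn$ edges.
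\end{proof}

\section{The Regularity, Counting and Container lemmas}\label{sec:tools}
Write $d(A,B):=e(A,B)/|A||B|$. A pair $(A,B)$ is \emph{$(\eps,p)$-regular} if $|d(A',B')-d(A,B)|\le\eps p$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. We need the sparse Regularity lemma of Kohayakawa and R\"odl (see~\cite{Koh,GS}) in the following form.

\begin{lemma}[Regularity lemma]\label{reg}
For all $\eps>0$ and $k_0$ there is a $k_1$ such that the following holds whenever $\Gamma$ satisfies~$(\ref{unif})$. Let $G\subseteq\Gamma$, and let $U_1,\dots,U_m$ be disjoint sets, where $m\le k_0$, whose union $U$ has size at least $n/2$. Then there are $k$ disjoint clusters of equal size, where $k_0\le k\le k_1$, each inside some $U_j$, such that they cover all but $\eps n$ vertices of $U$ and all but $\eps k^2$ pairs of them are $(\eps,p)$-regular in $G$.
\end{lemma}

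The next result is \cite[Thm~1.6(i)]{CGSS}. There all pairs have the same number of edges, which can be arranged by passing to random subgraphs.

\begin{lemma}[Counting lemma]\label{count}
For all $H$ and $d>0$ there are $\eps,\zeta>0$ such that for each $\eta>0$ there is a $C$ for which the following holds a.a.s.\ if $p\ge Cn^{-1/m_2(H)}$. Let $G\subseteq\Gamma$ and let $V_1,\dots,V_h$ be disjoint sets of size $N\ge\eta n$. Suppose that $(V_i,V_j)$ is $(\eps,p)$-regular of density at least $dp$ in $G$ for all $ij\in E(H)$. Then $V_1\times\dots\times V_h$ contains at least $\zeta N^hp^{e(H)}$ tuples of $\cH(G)$.
\end{lemma}

Let $F_q$ denote the random subset of a set $F$ in which each element is kept independently with probability $q$. The following lemma is due to Campos and Samotij~\cite{CS}. We include the short proof.

\begin{lemma}[Container lemma]\label{cont}
Let $\cD$ be a family of subsets of a finite set $E$ which is closed under taking subsets, and let $0<q\le\delta<1$. For each $I\in\cD$ there are sets $S\subseteq I\subseteq F$ such that $|S|\le q|E|/\delta$, the set $F$ depends only on $S$ and $\cD$, and $\pr(F_q\in\cD)\ge(1-q)^{\delta|E|}$.
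\end{lemma}
\begin{proof}
Let $Y$ be $E_q$ conditioned on lying in $\cD$. Choose $S\subseteq I$ maximal with $\pr(S\subseteq Y)\le((1-\delta)q)^{|S|}$. As $\pr(S\subseteq Y)\ge q^{|S|}(1-q)^{|E|}$, we have $|S|\le q|E|/\delta$. Let $F'$ be the set of all $e\notin S$ with $\pr(e\in Y\mid S\subseteq Y)>(1-\delta)q$. By maximality, $I\subseteq F:=S\cup F'$.

Consider the law of $Y\cap F'$ given $S\subseteq Y$. The conditional probability that $e\in Y$, given the status of any other elements, is at most $q$. So by the chain rule and convexity, this law has relative entropy at most $\delta|F'|\log(1/(1-q))$ with respect to $F'_q$. It is supported on sets $T$ with $S\cup T\in\cD$. Hence $\pr(S\cup F'_q\in\cD)\ge(1-q)^{\delta|F'|}$.
\end{proof}

\section{Preliminaries and overview of the proof}\label{sec:over}
Given $c,\beta,\eps,\xi>0$, consider the following conditions on a hypergraph $\cH$ with vertex set $V\subseteq[n]$.
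\begin{itemize}
\item[(H1)] Every vertex of $V$ has degree at least $c\mu$.
\item[(H2)] If $U\subseteq V$ and $\cF\subseteq\cH$ satisfy $|V\setminus U|\le\beta n$ and $|\cF|\le\xi n\mu$, then $\cH[U]\setminus\cF$ has a matching which misses at most $\eps n$ vertices of $U$.
\item[(H3)] Let $U_1,\dots,U_m\subseteq V$ be disjoint sets of size at least $\eps n$ whose union $U$ satisfies $|V\setminus U|\le\beta n$. Put $\bi(A):=(|A\cap U_j|)_{j\le m}$. Then the vectors which equal $\bi(e)$ for at least $\xi n\mu$ tuples $e\in\cH[U]$ generate the group of all vectors in $\mathbb Z^m$ whose coordinate sum is divisible by $h$.
\end{itemize}

\begin{thm}\label{match}
Let $H$ have at least one edge and let $0<c,\beta,\sigma\le1/10$. There are $\eps>0$ and $s\in\mathbb N$ such that the following holds for every $\xi>0$. Suppose that
\begin{equation}\label{sigma}
\Psi(J)\ge n^{10\sigma}\quad\text{for all $J\subseteq H$ with $|J|\ge2$.}
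\end{equation}
Then a.a.s., for all $V\subseteq[n]$ with $|V|\ge n/2$, every $\cH\subseteq\cH(\Gamma[V])$ which satisfies {\rm(H1)} and {\rm(H2)} has a matching missing fewer than $s$ vertices of $V$. If $\cH$ also satisfies {\rm(H3)}, then it has a matching missing fewer than $h$ vertices.
\end{thm}

Conditions (H2) and (H3) only concern sets of linear size, so they can be checked in a reduced graph.

\begin{lemma}\label{reduced}
Let $H$ contain a cycle, let $0<\gamma,\eps<1$ and put $\beta:=\gamma/10$. There are $\xi,C>0$ such that the following holds a.a.s.\ if $p\ge Cn^{-1/m_2(H)}$. Let $G$ be a spanning subgraph of $\Gamma$ with $\delta(G)\ge(\alpha+\gamma)pn$ and let $|V|\ge(1-\beta)n$. Then $\cH(G[V])$ satisfies {\rm(H2)} if $\alpha\ge1-1/\chi_{cr}(H)$, and {\rm(H3)} if $\alpha\ge1-1/\chi^*(H)$.
\end{lemma}
\begin{proof}
Choose $1/k_0\ll\eps'\ll\eps,\gamma,1/h$. Apply Lemma~\ref{reg} with $\eps',k_0$ to $U_1,\dots,U_m$, where for (H2) we take $m=1$ and $U_1=U$. Join two clusters if they form a regular pair of density at least $\beta p$. Consider a cluster $V_i$ in at most $\sqrt{\eps'}k$ irregular pairs. By~(\ref{unif}), at most $4\beta pn|V_i|$ of its degree sum comes from edges which do not go to a cluster joined to it. So, by~(\ref{unif}) again, $V_i$ is joined to at least $(\alpha+\gamma/2)k$ clusters. Deleting the at most $2\sqrt{\eps'}k$ other clusters leaves a graph $R$ with $\delta(R)\ge(\alpha+\gamma/3)|R|$ whose clusters cover all but $3\sqrt{\eps'}n$ vertices of $U$.

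Consider a copy of $H$ in $R$ and a subset of relative size $\eps/4$ in each of its clusters. By Lemma~\ref{count}, these subsets span more than $\xi n\mu$ tuples of $\cH(G)$ if $\xi$ is small and $C$ is large. So we obtain (H2) by applying Theorem~\ref{Kom} to $R$ and choosing tuples greedily in each of the resulting copies of $H$.

For (H3), note that each $U_j$ contains at least $3h$ clusters of $R$. For $T\subseteq V(R)$ let $\bi(T)$ count the clusters of $T$ in each $U_j$. If $|T|\le2h$ and $h$ divides $|R|-|T|$, then $R-T$ has a perfect $H$-packing by Theorem~\ref{KO}. So $\bi(V(R))-\bi(T)$ lies in the group in question. Taking differences, this group contains $h\mathbf e_1$ and all $\mathbf e_1-\mathbf e_j$, where the $\mathbf e_j$ are the unit vectors.
\end{proof}

The usual way to complete an almost perfect packing is to use absorbers of bounded size. For $K_r$ these are normally built from copies of $K_{r+1}^-$. But $m_2(K_{r+1}^-)>m_2(K_r)$ for $r\ge4$, so near the bottom of our range $G$ need not contain such a copy. We will instead work with a weighted count $Z(A)$ of all matchings which avoid a set $A$, in which uncovered vertices are heavily penalized.

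An entropy bound shows that if $Z(A)$ is nearly as large as possible, then $Z(A\cup e)$ is not much smaller for most tuples $e$. Suppose that $z\in A$ and $v\notin A$, and that the function $Z$ cannot tell the link of $z$ from the link of $v$. Then we may remove a tuple at $v$ and insert one at $z$, which exchanges $z$ for~$v$. Exchanges of this kind, and the use of entropy and sampling to justify them, come from the work of Johansson, Kahn and Vu~\cite{JKV} and of Kahn~\cite{Kahn}. There the links are random. Here they are chosen by an adversary who knows $\Gamma$.

Our main idea is to define $Z$ on a very sparse random sample $\cX$ of $\cH$. There are so few possible samples that $\cH(\Gamma)$ is pseudorandom with respect to \emph{all} the resulting functions $Z$. (Sparse subsets play a similar role for bounded subgraphs in~\cite{CG,BMS,ST}.) It follows that $Z$ can distinguish only boundedly many kinds of vertices. Vertices of the same kind can be exchanged, and this reduces the problem to a lattice condition, as in~\cite{KM,Han}.

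In Sections~\ref{sec:Z}--\ref{sec:match} we are in the setting of Theorem~\ref{match}. We put
$$D:=n^{2\sigma},\qquad \rho:=e^{-\log^3n},\qquad a:=2^{-\lceil\log^2n\rceil-1}.$$
Thus $a\le1/D$, and $\rho$ is smaller than any fixed power of $a$. We also fix
$$\lambda:=\frac c{8h^2},\quad K:=\Big\lceil\frac{4h\cdot h!}c\Big\rceil,\quad \tau:=\frac{\min\{\beta/2,\lambda/h\}}{K+6},\quad m_0:=\lceil\tau^{-2}\rceil.$$
Choose $\eps,1/s\ll1/m_0$. Given $\xi$, put $\xi':=\xi/(h+1)^{m_0}$ and choose $\eta\ll\eta_1\ll\xi',\eps$.

\section{Counting matchings in sparse hypergraphs}\label{sec:Z}
Let $V\subseteq[n]$ with $|V|\ge n/2$. For a hypergraph $\cY$ on $V$ and $A\subseteq V$ put
$$Z_\cY(A):=\sum_M D^{-|M|}\rho^{|V\setminus A|-h|M|},$$
where $M$ ranges over the matchings in $\cY$ which avoid $A$. We write $Z_\cY(A+B)$ for $Z_\cY(A\cup B)$ if $A$ and $B$ are disjoint, and set it to $0$ otherwise. A set is \emph{small} if it has at most $\sqrt{\log n}$ elements. We call $\cY$ \emph{tame} if its degrees are at most $(1+n^{-\sigma/2})D$ and its codegrees are at most $\log n$. Estimates related to the next two lemmas can be found in~\cite{Kahn,Lee}.

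\begin{lemma}\label{Zlow}
If $\cX$ is tame and all its degrees are at least $(1-n^{-\sigma/2})D$, then
$\log Z_\cX(\emptyset)\ge-(1-1/h)|V|-o(n)$.
\end{lemma}
\begin{proof}
For $W\subseteq V$ put $z(W):=Z_\cX(V\setminus W)$ and $g_v(W):=\log z(W\cup\{v\})-\log z(W\setminus\{v\})$. We have
\begin{equation}\label{rec}
z(W\cup\{v\})=\rho\,z(W\setminus\{v\})+\frac1D\sum_{e\in\cX:\ v\in e,\ e-v\subseteq W}z(W\setminus e).
\end{equation}
Each term of the sum is at most $\rho^{1-h}z(W\setminus\{v\})$, so $|g_v|=O(\log^3n)$. Let $W$ contain each vertex independently with probability $t$ and put $\bar g_v:=\ex g_v(W)$. The derivative of $\ex\log z(W)$ with respect to $t$ is $\sum_v\bar g_v$. Since $z(\emptyset)=1$ and $\int_0^1\log t\,dt=-1$, it suffices to show that
\begin{equation}\label{cav}
h\sum_v\bar g_v\ge(h-1)|V|\log t-o(n)
\end{equation}
uniformly for $\log^{-4}n\le t\le1-\log^{-4}n$.

Fix a vertex $u$ and, for each $e\in\cX$ containing $u$, any set $B_e\subseteq e-u$. Let $I_e$ be the indicator of $W\cap(e-u)=B_e$. Then
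\begin{equation}\label{cond}
\sum_{e\ni u}\big|\ex[g_u\mid I_e=1]-\bar g_u\big|=o(D).
\end{equation}
Indeed, for suitable signs the left hand side is the expectation of $g_u\sum_e\pm(I_e/\ex I_e-1)$. By the codegree bound, this sum has second moment at most $D\log^{O(1)}n$. So (\ref{cond}) follows from the Cauchy--Schwarz inequality.

Let $Q$ be the number of terms of the sum in~(\ref{rec}). By concavity of the logarithm,
$$Qg_v(W)\ge Q\log\frac QD-\sum_{e\ni v,\ e-v\subseteq W}\log\frac{z(W\setminus\{v\})}{z(W\setminus e)}.$$
Take expectations, sum over $v$ and divide by $t^{h-1}D$. By~(\ref{cond}) the left hand side becomes $\sum_v\bar g_v+o(n)$. By Jensen's inequality the first term on the right becomes at least $(h-1)|V|\log t-o(n)$.

For the last term write $e-v=\{u_1,\dots,u_{h-1}\}$. The logarithm equals $\sum_jg_{u_j}(W\setminus\{v,u_1,\dots,u_{j-1}\})$. Given $e-v\subseteq W$, the $j$th summand has expectation
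$$\ex\big[g_{u_j}\mid W\cap(e-u_j)=\{u_{j+1},\dots,u_{h-1}\}\big].$$
Each pair $(u,e)$ with $u\in e$ occurs for $h-1$ vertices $v$. So by~(\ref{cond}), the sum being subtracted becomes $(h-1)\sum_u\bar g_u+o(n)$. This proves~(\ref{cav}).
\end{proof}

The next proof uses a random ordering, as in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

\begin{lemma}\label{flat}
Suppose that $\cY$ is tame, $A$ is small and $\log Z_\cY(A)\ge-(1-1/h)|V|-o(n)$. Then at least $(1-o(1))D|V|/h$ tuples $e\in\cY$ satisfy
$$1/2\le Z_\cY(A+e)/Z_\cY(A)\le D/2.$$
\end{lemma}
\begin{proof}
Let $N:=|V\setminus A|$ and let $\cY'$ consist of the tuples of $\cY$ which avoid $A$. Consider weights $y:\cY'\to(0,1/D]$ with sum $Y$. Let $\Phi_j$ be the sum of $\prod_{e\in M}y(e)$ over all matchings $M\subseteq\cY'$ of size $j$, and put $Z(y):=\sum_j\Phi_j\rho^{N-hj}$. We first show that
\begin{equation}\label{up}
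\log Z(y)\le Y-N+o(n).
\end{equation}
As $\Phi_j\le Y^j/j!$, the terms with $N-hj\ge n/\log n$ contribute at most $e^{Y-N}$.

Consider any other $j$ and a matching $M$ of size $j$. Order it at random as $e_j,e_{j-1},\dots,e_1$, and let $Y_i$ be the weight of the tuples disjoint from $e_j,\dots,e_{i+1}$. The tuples which contain a vertex missed by $M$, or two vertices of one member of $M$, have total weight at most $\theta^2n$, where $\theta:=2/\sqrt{\log n}$. Any other tuple is counted in $Y_i$ with probability at most $(i/j)^h$. Hence
$$\ex Y_i\le\big((i/j)^h+\theta\big)(Y+\theta n).$$
The products $\prod_iy(e_i)/Y_i$ are the probabilities of the outcomes of a random greedy process. So their sum over all ordered matchings of size $j$ is at most~$1$. Since $\prod_i1/Y_i$ is a convex function of the $Y_i$, it follows that
$$\Phi_j\le\frac{(Y+\theta n)^j}{j!}\prod_{i=1}^j\big((i/j)^h+\theta\big)\le e^{Y-hj+o(n)}.$$
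This proves~(\ref{up}).

Put $w(e):=Z_\cY(A+e)/Z_\cY(A)$. Choose a matching $M$ with probability proportional to its term in $Z_\cY(A)$. Then $\pr(e\in M)=w(e)/D$ for $e\in\cY'$. In particular, the tuples in $\cY'$ with $w(e)>D/2$ are disjoint, so there are at most $n$ of them.

Let $\cB:=\{e\in\cY':w(e)<1/2\}$. Let $y$ be $1/(2D)$ on $\cB$ and $1/D$ elsewhere. By Jensen's inequality, $Z(y)/Z_\cY(A)=\ex2^{-|M\cap\cB|}\ge2^{-|\cB|/(2D)}$. So (\ref{up}) and our assumption give
$$|\cY'|-\frac{1-\log2}2|\cB|\ge\frac{D|V|}h-o(Dn).$$
Since $|\cY'|\le(1+o(1))D|V|/h$, we get $|\cB|=o(Dn)$, and the lemma follows.
\end{proof}

\section{Choosing a sparse sample}\label{sec:sample}
\subsection{Properties of the random graph}
Consider any $V\subseteq[n]$ and any hypergraph $\cX$ on $V$ with at most $nD$ tuples. A \emph{test} for $(V,\cX)$ is a family of the form
$$\{Y\subseteq V:\ |Y|=h-1,\ Z_\cX(A+Y)\ge\theta\},$$
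where $A$ is small and $\theta>0$, or the complement of such a family in $\binom V{h-1}$. A set of tuples is \emph{simple} if, for some $(V,\cX)$, it has one of the following forms:
\begin{itemize}
\item[(a)] $\{e: e-v\in\cT_v\text{ for some }v\in e\cap X\}$, where $X\subseteq V$ and each $\cT_v$ is an intersection of at most $K$ tests;
\item[(b)] $\{e\in W_1\times\dots\times W_h: Z_\cX(A+e)<\theta\}$, where $W_i\subseteq V$, $A$ is small and $\theta>0$.
\end{itemize}
This definition does not involve $\Gamma$. There are $\exp(O(nD\log n))$ pairs $(V,\cX)$. For each pair and each $A$, at most $n^h+1$ values of $\theta$ give different sets. So there are at most $\exp(n^{1+3\sigma})$ simple sets.

\begin{lemma}\label{Gamma}
A.a.s.\ the hypergraph $\cH(\Gamma)$ has the following properties.
\begin{itemize}
\item[($\Gamma$1)] All degrees are at most $2h\mu$ and all codegrees are at most $n^{-5\sigma}\mu$.
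\item[($\Gamma$2)] If $|W|\le\lambda n$, then at most $n^{-\sigma}|W|$ vertices $v$ lie in more than $c\mu/4$ tuples which meet $W\setminus\{v\}$.
\item[($\Gamma$3)] Every simple set $\cS$ satisfies $|\cS\cap\cH(\Gamma)|\le p^{e(H)}|\cS|+o(n\mu)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $I\subseteq H$ have at least two vertices. By~(\ref{sigma}), the expected number of extensions of a fixed embedding of $I$ to one of $H$ is at most $\mu/\Psi(I)\le n^{-10\sigma}\mu$. So by the Kim--Vu inequality, a.a.s.\ each vertex is the $i$th entry of at most $(1+o(1))\mu$ tuples of $\cH(\Gamma)$, for every $i$. The same inequality with $M=n^{-6\sigma}\mu$ bounds the codegrees. This proves ($\Gamma$1).

The same estimate shows that a set $\cS$ of at most $tn^{h-1}$ tuples has $\bar\Delta=O(t\mu^2n^{-10\sigma})$. So by Janson's inequality,
\begin{equation}\label{jan}
\pr\big(|\cS\cap\cH(\Gamma)|\le p^{e(H)}|\cS|-t\mu/\log n\big)\le\exp(-tn^{9\sigma}).
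\end{equation}
Apply this with $t=n$ to the complement of every simple set. As $|\cH(\Gamma)|\le(1+o(1))n\mu$, we obtain ($\Gamma$3).

Suppose that ($\Gamma$2) fails for $W$. Then for some $i$ there is a set $X$ of $t>n^{-\sigma}|W|/h$ vertices, each of which is the $i$th entry of more than $2h\lambda\mu$ tuples with another entry in $W$. Let $\cS$ consist of all tuples with $i$th entry in $X$ and no other entry in $W$. Then $|\cS|\ge(1-h\lambda)tn^{h-1}$, but $|\cS\cap\cH(\Gamma)|\le(1-2h\lambda+o(1))t\mu$. For given $t$ there are $\exp(O(tn^\sigma\log n))$ choices for $i,X,W$. So by~(\ref{jan}), a.a.s.\ this does not happen.
\end{proof}

Until the end of Section~\ref{sec:match} we fix a graph $\Gamma$ with these properties, a set $V$ with $|V|\ge n/2$, and a hypergraph $\cH\subseteq\cH(\Gamma[V])$ satisfying (H1) and (H2).

\subsection{A fractional perfect matching}
Put $\omega_0:=\beta/(8h\mu)$.

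\begin{lemma}\label{frac}
There are weights $\omega:\cH\to[\omega_0,2\log n/\mu]$ for which every vertex of $V$ has degree~$1$.
\end{lemma}
\begin{proof}
Put $\kappa:=\log n/\mu$ and $b(v):=1-\omega_0d_\cH(v)\in[1-\beta/4,1]$. It suffices to find weights in $[0,\kappa]$ with degrees $b(v)$. Suppose that there are none. A separating hyperplane gives $f:V\to\mathbb R$ with
$$\sum_vb(v)f(v)+\kappa\sum_{e\in\cH}y(e)<0,\qquad\text{where }\ y(e):=\max\Big\{0,-\sum_{v\in e}f(v)\Big\}.$$
Let $f^+$ and $f^-$ be the positive and negative parts of $f$, and scale so that $\sum f^-=n$. Then $\sum f^+\le n/(1-\beta/4)\le2n$ and $\sum y(e)\le n\mu/\log n$.

Put $t_0:=4h/\lambda$. We claim that
\begin{equation}\label{tail}
\sum_{v\in R}f^-(v)\le t_0|R|+o(n)\qquad\text{for all }R\subseteq V.
\end{equation}
Let $V'$ be the set of all $v$ with $f^-(v)>8\sum_{e\ni v}y(e)/(c\mu)$. The sum of $f^-$ outside $V'$ is $o(n)$. Suppose that $v\in V'$ and $f^-(v)\ge t\ge t_0$. Fewer than $c\mu/4$ tuples $e\ni v$ have $y(e)\ge f^-(v)/2$. All other tuples containing $v$ meet $W_t:=\{u:f(u)\ge t/(2h)\}$, and $|W_t|\le4hn/t\le\lambda n$. So by (H1) and ($\Gamma$2), there are at most $n^{-\sigma}|W_t|$ such vertices $v$. Since $\int_0^\infty|W_t|\,dt\le4hn$, integrating over $t\ge t_0$ gives~(\ref{tail}).

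Obtain $U$ from $V$ by deleting the $\lceil\beta n/2\rceil$ vertices with the largest positive values of $f$ (or all vertices with $f>0$, if there are fewer). Then
$$\sum_{v\in U}f(v)\le(1-\beta/2)\sum f^+-n\le-\beta n/4.$$
Only $o(n\mu)$ tuples have $y(e)>1/\sqrt{\log n}$. By (H2), some matching in $\cH[U]$ avoids these tuples and misses at most $\eps n$ vertices of $U$. So (\ref{tail}) gives $\sum_{v\in U}f(v)\ge-t_0\eps n-o(n)$, a contradiction.
\end{proof}

\subsection{The sample}
\begin{lemma}\label{sample}
There is a hypergraph $\cX\subseteq\cH$ with the following properties, where $Z:=Z_\cX$.
\begin{itemize}
\item[(X1)] $\cX$ is tame and all its degrees are at least $(1-n^{-\sigma/2})D$.
\item[(X2)] If $|W|\le\lambda n$, then at most $n^{-\sigma/2}|W|$ vertices $v\in V$ lie in fewer than $\sqrt D$ tuples of $\cX$ which avoid $W\setminus\{v\}$.
\item[(X3)] If $A$ is small and $Z(A)\ge Z(\emptyset)$, then all but at most $\eta n\mu$ tuples $e\in\cH$ satisfy $Z(A+e)\ge aZ(A)$.
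\item[(X4)] If $A$ is small, $\theta>0$ and some vertex lies in at least $\eta\mu$ tuples $e\in\cH$ with $Z(A+e)\ge\theta$, then $Z(A)\ge a\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
Include each $e\in\cH$ independently with probability $D\omega(e)=o(1)$. We show that each property holds a.a.s. The expected degrees equal $D$, and by ($\Gamma$1) the expected codegrees are at most~$1$. So Chernoff's inequality gives (X1).

For (X2) we may assume that $W\ne\emptyset$. Let $X\subseteq V$ be a set of $t:=\lceil n^{-\sigma/2}|W|/2\rceil$ vertices, none of which is exceptional in ($\Gamma$2). At least $c\mu t/(2h)$ tuples of $\cH$ contain some $v\in X$ and avoid $W\setminus\{v\}$. The probability that at most $t\sqrt D$ of them lie in $\cX$ is $\exp(-\Omega(tD))$. A union bound over $W$ and $X$ shows that a.a.s.\ at most $t-1+n^{-\sigma}|W|$ vertices fail for each $W$, as required.

For (X4), fix $A$ and a vertex $u$, and expose the tuples which avoid $u$. This determines $Z(A+e)$ for all $e\ni u$. With probability $1-\exp(-\Omega(D))$, one of the $\lceil\eta\mu\rceil$ tuples $e\ni u$ of $\cH$ with the largest values lies in $\cX$. This tuple satisfies $Z(A)\ge Z(A+e)/D$. A union bound over $A$ and $u$ gives (X4).

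We prove (X3) by switching. Fix a small set $A$, and put $t:=\lceil\log^2n\rceil$ and $\eta':=\eta\beta/8$. Let $\delta_nn$ be the error term in Lemma~\ref{Zlow}. For $\cY\subseteq\cH$ and $e\in\cH$ put $w_\cY(e):=Z_\cY(A+e)/Z_\cY(A)$. For $0\le i\le t$ let $\mathcal E_i$ be the set of all tame $\cY\subseteq\cH$ such that
$$\log Z_\cY(A)\ge-(1-1/h)|V|-\delta_nn-i\quad\text{and}\quad\omega\big(\{e:w_\cY(e)<2^ia\}\big)\ge\eta'|V|/h.$$
If (X1) holds and (X3) fails for $A$, then $\cX\in\mathcal E_0$.

Let $i<t$ and $\cY\in\mathcal E_i$. By Lemma~\ref{flat}, at least $(1-o(1))D|V|/h$ tuples $e\in\cY$ satisfy $1/2\le w_\cY(e)\le D/2$. For such an $e$ put $\cY':=\cY\setminus\{e\}$. Then $Z_{\cY'}(A)=(1-w_\cY(e)/D)Z_\cY(A)\ge Z_\cY(A)/2$. Hence $w_{\cY'}\le2w_\cY$ everywhere, and so $\cY'\in\mathcal E_{i+1}$. Also $Z_{\cY'}(A+e)=Z_\cY(A+e)$, so $w_{\cY'}(e)\ge1/2\ge2^{i+1}a$.

For a given $\cY'\in\mathcal E_{i+1}$, the tuples with this last property have total weight at most $(1-\eta')|V|/h$. Moreover, $\pr(\cX=\cY)=(1+o(1))D\omega(e)\pr(\cX=\cY')$. Summing over all pairs $(\cY,e)$ gives
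$$\pr(\cX\in\mathcal E_i)\le(1-\eta'+o(1))\,\pr(\cX\in\mathcal E_{i+1}).$$
So $\pr(\cX\in\mathcal E_0)\le\exp(-\Omega(\log^2n))$, and we can take a union bound over all small sets~$A$.
\end{proof}

\section{Proof of Theorem~\ref{match}}\label{sec:match}
Fix $\cX$ and $Z$ as in Lemma~\ref{sample}. All tests below are tests for $(V,\cX)$.

\subsection{Partitioning the vertices}
For $v\in V$ and a family $\cT$ of $(h-1)$-sets, let $\nu_v(\cT)$ be the proportion of those tuples $e\in\cH$ containing $v$ which satisfy $e-v\in\cT$. Call $u$ and $v$ \emph{separated} if $|\nu_u(\cT)-\nu_v(\cT)|\ge1-1/(2K)$ for some test $\cT$.

\claim1{There is a set $X$ of $o(n)$ vertices such that $V\setminus X$ does not contain $K$ pairwise separated vertices.}
Let $X$ consist of all $v$ for which there is an intersection $\cT_v$ of at most $K$ tests with $\nu_v(\cT_v)\ge1/2$ and $|\cT_v|\le n^{h-1}/K$. The corresponding simple set of type~(a) has at most $h!|X|n^{h-1}/K$ tuples. By (H1), at least $|X|c\mu/(2h)$ of them lie in $\cH$. As $h!/K\le c/(4h)$, property ($\Gamma$3) gives $|X|=o(n)$.

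Now take $K$ pairwise separated vertices. For each pair, choose a separating test and assign it and its complement to the two vertices, so that each vertex $v$ receives a family of $\nu_v$-measure at least $1-1/(2K)$. The intersection of the families assigned to $v$ has $\nu_v$-measure at least $1/2$. These $K$ intersections are disjoint, so one of the vertices lies in $X$. This proves Claim~1.

\medskip
Let $Q$ be the graph on $V$ in which two vertices outside $X$ are joined if they are not separated. By Claim~1, at most $K(\tau n+1)$ vertices outside $X$ have degree less than $\tau n$ in $Q$. Call a pair \emph{weak} if it has fewer than $\eta_1n$ common neighbours in~$Q$.

Pick $v_1,\dots,v_{m_0}\in V$ independently at random. A vertex of degree at least $\tau n$ lies in no $N_Q(v_i)$ with probability at most $(1-\tau)^{m_0}\le\tau$. The expected number of weak pairs contained in some $N_Q(v_i)$ is at most $m_0\eta_1n^2$. So we can fix a choice with at most $3\tau n$ such vertices and at most $3m_0\eta_1n^2$ such pairs.

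Discard the at most $\tau n$ vertices which lie in more than $\sqrt{\eta_1}n$ of these pairs. Assign every other vertex of $\bigcup_iN_Q(v_i)$ to one neighbourhood containing it, and discard all classes of size less than $\tau n/m_0$. Let $U_1,\dots,U_m$ be the remaining classes, let $U$ be their union and put $B:=V\setminus U$. Then
\begin{equation}\label{B}
m\le m_0,\qquad|U_j|\ge\tau n/m_0,\qquad|B|\le(K+6)\tau n=\min\{\beta/2,\lambda/h\}\,n.
\end{equation}

\subsection{Exchanging vertices}
Define $\bi(A)$ as in (H3). Call a vector \emph{robust} if it equals $\bi(e)$ for at least $\xi'n\mu$ tuples $e\in\cH[U]$. Let $\cL\subseteq\mathbb Z^m$ be the group generated by the robust vectors.

\claim2{Suppose that $|A|=O(1)$, $Z(A)\ge a^{-2}Z(\emptyset)$ and $z\in A\cap U_j$. Then all but at most $2\sqrt{\eta_1}n$ vertices $z'\in U_j$ satisfy $Z((A-z)+z')\ge a^4Z(A)$.}
Call $v$ \emph{good for $A$} if at least a $(1-1/(4K))$-fraction of the tuples $e\in\cH$ containing $v$ satisfy $Z(A+e)\ge aZ(A)$. Good vertices lie outside $A$. By (X3) and (H1), at most $\eta''n$ vertices are not good, where $\eta'':=4Kh\eta/c$.

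Suppose that $v$ is good and $zv\in E(Q)$. The test $\cT:=\{Y:Z((A\cup\{v\})+Y)\ge aZ(A)\}$ has $\nu_v(\cT)\ge1-1/(4K)$. So $\nu_z(\cT)\ge1/(4K)$. This means that $A_v:=(A-z)\cup\{v\}$ satisfies $Z(A_v+e)\ge aZ(A)$ for at least $c\mu/(4K)$ tuples $e\in\cH$ containing $z$. By (X4), $Z(A_v)\ge a^2Z(A)$.

In particular $Z(A_v)\ge Z(\emptyset)$, so we can repeat this step. Thus $z'$ is as required if some common neighbour $v$ of $z$ and $z'$ in $Q$ is good for $A$ and $z'$ is good for $A_v$. If $zz'$ is not weak, then at least $\eta_1n/2$ common neighbours are good for $A$. Each good neighbour $v$ of $z$ rules out at most $\eta''n$ vertices $z'$. So at most $\sqrt{\eta_1}n+2\eta''n/\eta_1$ vertices $z'\in U_j$ fail, which proves Claim~2.

\claim3{Suppose that $A\subseteq U$, $|A|=O(1)$ and $Z(A)\ge\rho^{-1/2}Z(\emptyset)$. Let $\mathbf r$ be robust. Then there is a set $A'\subseteq U$ with $\bi(A')=\bi(A)+\mathbf r$ and $Z(A')\ge aZ(A)$. If $\mathbf r\le\bi(A)$ in every coordinate, there is also a set $A'\subseteq U$ with $\bi(A')=\bi(A)-\mathbf r$ and $Z(A')\ge a^{4h+1}Z(A)$.}
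The first assertion follows from (X3), as $\eta<\xi'$. For the second, choose a product $P=U_{j_1}\times\dots\times U_{j_h}$ which corresponds to $\mathbf r$ and contains at least $\xi'n\mu/h!$ tuples of $\cH$. Choose distinct $z_i\in A\cap U_{j_i}$ and put $A':=A\setminus\{z_1,\dots,z_h\}$.

Use Claim~2 to exchange $z_1,\dots,z_h$ in turn. This shows that at most $2h\sqrt{\eta_1}n^h$ tuples $e\in P$ satisfy $Z(A'+e)<a^{4h}Z(A)$. These tuples form a simple set of type~(b). So by ($\Gamma$3), at most $3h\sqrt{\eta_1}n\mu$ of them lie in $\cH$. Hence some vertex lies in at least $\eta\mu$ tuples $e\in\cH$ with $Z(A'+e)\ge a^{4h}Z(A)$. Claim~3 now follows from (X4).

\claim4{The index of $\cL$ in $\mathbb Z^m$ is bounded in terms of $h$ and $m_0$.}
There are only boundedly many possible sets of robust vectors, so it suffices to show that $\cL$ has rank $m$. If not, then some non-zero $\mathbf f\in\mathbb Z^m$ is orthogonal to $\cL$, where $\|\mathbf f\|_\infty$ is bounded in terms of $h$ and $m_0$. At most $\xi n\mu$ tuples of $\cH[U]$ have a vector which is not robust. So (H2) gives $|\mathbf f\cdot\bi(U')|\le\|\mathbf f\|_\infty\eps n$ whenever $U'\subseteq U$ and $|V\setminus U'|\le\beta n$. Apply this to $U$ and to a set obtained from $U$ by deleting $\tau n/m_0$ vertices of a class $U_j$ with $f_j\ne0$. As $\eps\ll1/m_0$, this is a contradiction.

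\subsection{Avoiding the exceptional vertices}
So far we can only handle uncovered vertices in $U$. The next claim moves them there.

\claim5{For every $S\subseteq V$ with $|S|=O(1)$ there is a set $L\subseteq U$ with $|L|=O(1)$ and $Z(L)\ge n^{-O(1)}Z(S)$.}
Let $M\subseteq\cX$ be any matching which avoids $S$. Put $t:=\lceil3/\sigma\rceil$ and $B_t:=B$. Given $B_j$, let $W_j$ be the union of $B_j$ and all tuples of $M$ which meet $B_j$. Let $B_{j-1}$ be the set of all $v\in V$ which lie in fewer than $\sqrt D$ tuples of $\cX$ avoiding $W_j\setminus\{v\}$. By~(\ref{B}) and (X2) we have $|B_{j-1}|\le hn^{-\sigma/2}|B_j|$ for all $j$. So $B_0=\emptyset$.

We modify $M$ in $t$ rounds, starting with $L_0:=S$. Before round $j$ we have a set $L_{j-1}$ of $O(1)$ uncovered vertices outside $B_{j-1}$. For each $v\in L_{j-1}$ in turn, choose $e\in\cX$ containing $v$ such that $e-v$ avoids $W_j$, the set $S$, and all tuples added or removed so far. This is possible since $O(1)$ vertices rule out only $O(\log n)$ tuples at $v$. Add $e$ and remove the tuples of $M$ which meet it. Let $L_j$ consist of those vertices of the tuples removed in this round which are now uncovered. These tuples avoid $B_j$ by the definition of $W_j$, and hence so does $L_j$.

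We end with a set $L:=L_t\subseteq U$ and a matching $M'$ which avoids $L$ and differs from $M$ in $O(1)$ tuples. Every vertex of $V\setminus L$ missed by $M'$ is a vertex of $V\setminus S$ missed by $M$. So the term of $M$ in $Z(S)$ is at most $D^{O(1)}$ times the term of $M'$ in $Z(L)$. Each pair $(M',L)$ arises from $n^{O(1)}$ matchings $M$, and there are $n^{O(1)}$ possible sets $L$. This proves Claim~5.

\subsection{Completing the proof}
Put $k:=h$ if (H3) holds and $k:=s$ otherwise. Suppose that every matching in $\cX$ misses at least $k$ vertices. Then $Z(\emptyset)\le\sum_{|S|=k}\rho^kZ(S)$. So Claim~5 gives a set $L\subseteq U$ of bounded size with
$$Z(L)\ge n^{-O(1)}\rho^{-k}Z(\emptyset).$$
There is a vector $\mathbf v\in\cL$ with $\mathbf0\le\mathbf v\le\bi(L)$ whose coordinate sum exceeds $|L|-k$. If (H3) holds, this follows from~(\ref{B}). Otherwise it follows from Claim~4 and the choice of $s$, since $\cL$ contains $N\mathbb Z^m$, where $N$ is its index.

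Write $\mathbf v$ as the difference of two sums of $O(1)$ robust vectors. Starting from $L$, use Claim~3 to add the vectors of the second sum and then to subtract those of the first. As $\rho$ is smaller than any fixed power of $a$, the hypothesis of Claim~3 holds at each step. We obtain a set $L'$ with $|L'|\le k-1$ and $Z(L')\ge a^{O(1)}\rho^{-k}Z(\emptyset)$. But then
$$Z(\emptyset)\ge\rho^{|L'|}Z(L')\ge a^{O(1)}\rho^{-1}Z(\emptyset)>Z(\emptyset).$$
This contradiction proves Theorem~\ref{match}.\qed

\section{Copies of $H$ meeting a given set}\label{sec:cover}
For Theorem~\ref{left} we need to know that (H1) can be achieved by deleting $O(\ell_H)$ vertices. The constants in this section are independent of those above.

\begin{lemma}\label{root}
Let $H$ contain a cycle, let $0<\gamma<1$ and put $\alpha:=1-1/(\chi(H)-1)$. There are $c,C_1,C>0$ such that the following holds a.a.s.\ if $p$ satisfies~$(\ref{prange})$. Let $G$ be a spanning subgraph of $\Gamma$ with $\delta(G)\ge(\alpha+\gamma)pn$, and let $X$ be a set of $m:=\lceil C_1\ell_H\rceil$ vertices. Then at least $cm\mu$ tuples of $\cH(G)$ have exactly one vertex in $X$.
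\end{lemma}
\begin{proof}
Choose $x\in V(H)$ with $\ell_x\le\ell_H$. Let $d$ be its degree and put $k:=e(H-x)\ge1$. Choose
$$1/C\ll1/C_1\ll\theta\ll\delta\ll c_1,\eps\ll1/K\ll\gamma,1/h.$$
Put $q:=\theta p$ and $c:=c_1\theta^k/2$. Note that $m\le\theta n$.

Let $|X|=m$. Call $v\in X$ \emph{normal} if it has at most $\gamma pn/4$ neighbours in $X$. By~(\ref{unif}), at least $0.9m$ vertices of $X$ are normal. A \emph{frame} consists of $X$ and sets $N_v\subseteq N_\Gamma(v)\setminus X$ for $v\in X$, where $|N_v|\ge(\alpha+\gamma/2)|N_\Gamma(v)|$ for all normal $v$. A \emph{rooted copy} is a pair $(v,\phi)$, where $v\in X$ and $\phi:V(H-x)\to[n]\setminus X$ is an injection which sends $N_H(x)$ into $N_v$. It \emph{lies in} a graph $F$ if $\phi$ embeds $H-x$ into $F$.

A graph $F$ on $[n]\setminus X$ is \emph{dense} if fewer than $\eps n$ of its vertices have degree less than $(\alpha+\gamma/2)n$. A pair $(A,B)$ of disjoint $K$-sets is \emph{rich} in $F$ if for each $A'\subseteq A$ with $|A'|\ge(\alpha+\gamma/4)K$, some embedding of $H-x$ into $F$ sends $N_H(x)$ into $A'$ and all other vertices into $B$.

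\claim1{If $F$ is dense, then a uniformly random pair $(A,B)$ is rich with probability at least $0.99$.}
With probability at least $0.995$, the graph $F[A\cup B]$ has minimum degree at least $(\alpha+\gamma/4)2K$. Condition on such a set $A\cup B$. Szemer\'edi's Regularity lemma gives a reduced graph $R$ with $\delta(R)>\alpha|R|$. With probability at least $0.995$, every cluster is split almost evenly between $A$ and $B$. Then each $A'$ as above contains a $\gamma/100$-fraction of more than $\alpha|R|$ clusters. Among these we can greedily find $\chi(H)-1$ pairwise adjacent ones, and they have a common neighbour in $R$. Assign the colour classes of $H$ to these $\chi(H)$ clusters, with the class of $x$ going to the last one. The usual greedy embedding into regular pairs now proves Claim~1.

\claim2{A.a.s., for every frame, each dense graph $F$ contains at least $c_1mn^{h-1}p^d$ rooted copies.}
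Fix $X$ and an ordering of $[n]\setminus X$. Cut the ordering into $b=\Omega(pn)$ blocks of length $L:=\lceil100K/p\rceil$, ignoring a remainder. Let $B_i$ consist of the first $K$ vertices of block $i$. For $v\in X$ let $A_{v,i}$ consist of the first $K$ neighbours of $v$ in the rest of this block, if they exist. For a graph $F$, let $Y_{v,i}$ indicate that $A_{v,i}$ exists and $(A_{v,i},B_i)$ is not rich.

Over the choice of $\Gamma$, the $Y_{v,i}$ are independent, and their mean $\pi_i$ does not depend on $v$. They depend on $F$ only through the pairs inside blocks. So by Hoeffding's inequality,
\begin{equation}\label{hoef}
\sum_{v,i}Y_{v,i}\le m\sum_i\pi_i+0.01mb\qquad\text{for all }F
\end{equation}
fails with probability at most $2^{bL^2}e^{-2\cdot10^{-4}mb}\le e^{-10^{-4}mb}$. Here we used $m\ge C_1p^{-2}$. Since $b/\log n\to\infty$, Markov's inequality and a union bound show that a.a.s., for every $X$, (\ref{hoef}) holds for at least $99\%$ of all orderings.

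Fix such a $\Gamma$, a frame and a dense $F$, and choose the ordering at random. By Claim~1, the average value of each $\pi_i$ is at most $0.01$. So $\sum_{v,i}\ex Y_{v,i}\le0.03mb$. For a normal vertex $v$, choose a uniformly random $K$-set $B\subseteq[n]\setminus X$ and then a uniformly random $K$-set $A\subseteq N_\Gamma(v)\setminus(X\cup B)$. Let $r_v$ be the probability that $(A,B)$ is not rich. Given $B_i$, the set $A_{v,i}$ exists with probability at least $1/2$ and is then uniformly distributed. So $\ex Y_{v,i}\ge r_v/2$. Hence at least $m/2$ normal vertices have $r_v\le1/2$.

For such a $v$ we also have $|A\cap N_v|\ge(\alpha+\gamma/4)K$ with probability at least $3/4$. So with probability at least $1/4$, some rooted copy $(v,\phi)$ in $F$ sends $N_H(x)$ into $A$ and all other vertices into $B$. Any given copy does so with probability $O(n^{1-h}p^{-d})$. This proves Claim~2.

\medskip
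For a given frame, let $\cD$ be the family of all graphs on $[n]\setminus X$ which contain fewer than $cm\mu$ rooted copies.

\claim3{A.a.s., for every frame and every dense $F$ we have $\pr(F_q\in\cD)<(1-q)^{\delta n^2}$.}
By Claim~2, the expected number of rooted copies in $F_q$ is at least $c_1\theta^km\mu=2cm\mu$. We now estimate $\bar\Delta$, with implied constants depending only on $H$.

Consider pairs $(v,\phi),(v',\phi')$ whose common edges form the image under $\phi'$ of a graph $I\subseteq H-x$ without isolated vertices. Suppose that $I$ contains $j$ neighbours of $x$, and obtain $I^+$ from $I$ by adding $x$ and these $j$ edges. Neighbourhoods in $\Gamma$ have size $O(pn)$ and common neighbourhoods have size $O(p^2n)$. So there are $O(m(n^{h-1}p^d)^2n^{-|I|}p^{-j})$ such pairs with $v=v'$, and $O(m^2(n^{h-1}p^d)^2n^{-|I|})$ with $v\ne v'$. They contribute
$$O\left(\theta^{2k-e(I)}m^2\mu^2\Big(\frac1{m\Psi(I^+)}+\frac1{n\Psi(I)}\Big)\right)$$
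to $\bar\Delta$. The definition of $\ell_x$ gives $m\Psi(I^+)\ge C_1n^2p$. By~(\ref{psi}) we have $n\Psi(I)\ge n^2p$, and $n\Psi(I)\ge Cn^2p$ if $e(I)\ge2$. Hence $\bar\Delta=O(\theta^{2k}m^2\mu^2/(qn^2))$. Janson's inequality gives $\pr(F_q\in\cD)\le\exp(-\Omega(c_1^2qn^2))$, which proves Claim~3.

\medskip
Suppose that the lemma fails for $G$ and $X$. Then the sets $N_v:=N_G(v)\setminus X$ form a frame for which $G-X\in\cD$. Lemma~\ref{cont} gives edge sets $S\subseteq G-X\subseteq F$ with $|S|\le(\theta/\delta)pn^2$, where $F$ is determined by $S$ and the frame. By Claim~3, $F$ is not dense. Let $T$ consist of the first $\lceil\eps n\rceil$ vertices of degree less than $(\alpha+\gamma/2)n$ in $F$. By~(\ref{unif}) we have $e_\Gamma(T,X)\le\gamma pn|T|/4$. Therefore
\begin{equation}\label{bad}
S\subseteq\Gamma\qquad\text{and}\qquad\sum_{u\in T}d_{F\cap\Gamma}(u)\ge(\alpha+3\gamma/4)pn|T|.
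\end{equation}

It remains to show that a.a.s.\ (\ref{bad}) never occurs. Fix $X$ and expose the edges meeting $X$. We may assume that this leaves at most $2^{2mpn}$ frames. For a given frame and a given $S$ whose graph $F$ is not dense, Chernoff's inequality shows that (\ref{bad}) has probability at most $p^{|S|}e^{-c_2pn^2}$, where $c_2=c_2(\gamma,\eps)>0$. So the total probability is at most
$$2^n\,2^{2\theta pn^2}e^{-c_2pn^2}\sum_{i\le(\theta/\delta)pn^2}\binom{n^2}{i}p^i=o(1),$$
since $\theta\ll\delta,\eps$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{left}}\label{sec:end}
We may assume that $\gamma,c\le1/10$. Put $\beta:=\gamma/10$. As $H$ contains a cycle, (\ref{psi}) shows that (\ref{sigma}) holds with $\sigma:=(1-1/m_2(H))/10$. For Theorem~\ref{left}, take $c$ and $C_1$ from Lemma~\ref{root}, which applies since $\chi_{cr}(H)>\chi(H)-1$. In both cases, take $\eps$ and $s$ from Theorem~\ref{match}, then take $\xi$ from Lemma~\ref{reduced}, and let $C$ be large. A.a.s.\ $\Gamma$ satisfies the conclusions of these results.

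Let $G$ be as in Theorem~\ref{main}. Then $\cH(G)$ satisfies (H1) by assumption, and (H2) and (H3) by Lemma~\ref{reduced}. So by Theorem~\ref{match}, some $H$-packing in $G$ misses fewer than $h$ vertices. As $h$ divides $n$, this packing is perfect.

Now let $G$ be as in Theorem~\ref{left}. As long as the current graph $G'$ has a vertex of degree less than $c\mu$ in $\cH(G')$, delete such a vertex. Suppose that we delete a set $X$ of $m=\lceil C_1\ell_H\rceil$ vertices. Every tuple of $\cH(G)$ with exactly one vertex in $X$ was still present when this vertex was deleted. So there are fewer than $cm\mu$ such tuples, which contradicts Lemma~\ref{root}.

Thus the process stops with a set $V$ of more than $n-m\ge(1-\beta)n$ vertices for which $\cH(G[V])$ satisfies (H1). It also satisfies (H2) by Lemma~\ref{reduced}. So by Theorem~\ref{match}, $G$ has an $H$-packing which misses at most $m+s\le(C_1+s+1)\ell_H$ vertices.\qed

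\end{document}
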